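\documentclass[12pt,leqno,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Outdiag}{\operatorname{Outdiag}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\tbG}{\widetilde{\mathbf{G}}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ty}[1]{\mathsf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cond}[thm]{Condition}

\theoremstyle{definition}
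\newtheorem*{rem}{Remark}

\begin{document}

\title[Determinants and the Brauer $A(\infty)$ condition]{A short proof of the Brauer $A(\infty)$ condition via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of the theorem of Feng and Wu that groups of Lie type satisfy the Brauer $A(\infty)$ condition at every prime. The required extension is written down directly with the help of a determinant, and no group cohomology is used.
\end{abstract}


\maketitle

\section{Introduction}

Let $S$ be a finite simple group of Lie type whose Schur multiplier is not exceptional, and let $G$ be its universal covering group. Then $\Out(G)=\Outdiag(G)\rtimes D$, where the first factor consists of the outer diagonal automorphisms and $D$ is generated by field and graph automorphisms (see \cite[\S2.5]{GLS98}).

The following property of $G$ arose in the work of Sp\"ath \cite{Sp12} on the McKay conjecture. Here and below, subscripts denote stabilizers.

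\begin{cond}[$A(\infty)$ condition]\label{cond:ord}
Each $\Outdiag(G)$-orbit in $\Irr(G)$ has a member $\chi$ which satisfies $\Out(G)_\chi=\Outdiag(G)_\chi D_\chi$ and extends to $G\rtimes D_\chi$.
\end{cond}

Cabanes and Sp\"ath \cite{CS17a,CS17b,CS19} verified it outside type $\ty D$, and Sp\"ath \cite{Sp23,Sp25} settled that last type. Its modular counterpart concerns the set $\IBr(G)$ of irreducible $p$-Brauer characters, for a prime $p$.

\begin{cond}[Brauer $A(\infty)$ condition]\label{cond:Br}
Each $\Outdiag(G)$-orbit in $\IBr(G)$ has a member $\psi$ which satisfies $\Out(G)_\psi=\Outdiag(G)_\psi D_\psi$ and extends to $G\rtimes D_\psi$.
\end{cond}

This is a hypothesis in work on the inductive Alperin weight condition \cite{BS22,FLZ22} and on the inductive Brauer--Glauberman condition \cite{FS23}.

The first cases came from unitriangular decomposition matrices: type $\ty A$ is due to Feng, C.~Li and J.~Zhang \cite{FLZ21}, and type $\ty C$ at $p=2$ to Feng and Malle \cite{FM22}. Without unitriangularity, Feng, Z.~Li and J.~Zhang handled good non-defining primes in types $\ty B$, $\ty C$ and $\ty E_7$ (see \cite[\S1]{FW26}), and B.~Zhang \cite{Zh26} treated groups of types $\ty B$ and $\ty C$, including spin groups at $p=2$. The general case was obtained recently by Feng and Wu. The purpose of this paper is to give a simpler proof of their theorem.

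\begin{thm}[Feng--Wu {\cite[Thm.~1.3]{FW26}}]\label{mainthm}
Condition~\ref{cond:Br} is satisfied for every $G$ as above and every prime $p$.
\end{thm}

Like Feng and Wu, we deduce Condition~\ref{cond:Br} from Condition~\ref{cond:ord} by an argument on abstract finite groups, and we keep two of their ideas. Let $\Omega$ be an $\Outdiag(G)$-orbit in $\IBr(G)$, and put $H=G\rtimes D_\Omega$. First, Condition~\ref{cond:ord} yields a generalized Brauer character $\Theta$ of $H$ whose restriction to $G$ has coefficients on $\Omega$ adding up to $1$. Secondly, these coefficients define a barycentre $\psi\in\Omega$, which is $H$-invariant. Both facts are reproved below in a few lines (Lemma~\ref{lem:one} and Step~1 of Proposition~\ref{prop:det}).

The main difficulty is to extend $\psi$ to $H$. In \cite[Lemma~4.2 and Prop.~4.7]{FW26}, each member of $\Omega$ is given an obstruction class in the second cohomology of its own stabilizer. These classes are compared through a composite of two connecting homomorphisms, which is evaluated on explicit cocycles, and are then assembled by corestriction.

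Our contribution is to replace all of this by one formula. We take a module $V$ which contains each member of $\Omega$ once, and a group of pairs $(h,T)$, where $T\in\GL(V)$ implements $h\in H$. Let $\delta(h,T)$ be the determinant of such a pair on the virtual space $\Hom_G(\Theta,V)$, which has dimension $1$. On the summand of $V$ affording $\psi$, the operator
\[\delta(h,T)^{-1}\,T\]
depends only on $h$, and this is the extension. Normalizing by determinants is a classical way to extend a single invariant character (see, e.g., Gallagher \cite{Ga62}); here it is applied to a whole orbit at once.

Feng and Wu go on to combine Theorem~\ref{mainthm} with a separate study of basic sets, and so obtain Navarro's conjecture on coprime actions for $p>3$. We do not revisit that application.

Section~\ref{sec:det} contains the determinant argument. In Section~\ref{sec:stab}, we pass from ordinary characters to Brauer characters for abstract finite groups, and in Section~\ref{sec:main} we specialize to groups of Lie type.

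\section{Extendibility of Brauer characters via determinants}\label{sec:det}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic $p$. Groups act on the left, so that ${}^a\theta(g)=\theta(a^{-1}ga)$ for a (Brauer) character $\theta$ of a normal subgroup. We write $\chi^0$ for the restriction of a class function $\chi$ to the $p$-regular elements. Apart from Schur's lemma and Clifford's theorem, we need two textbook facts.

\begin{lem}\label{lem:standard}
Let $G$ be a finite group and $\psi\in\IBr(G)$.
\begin{enumerate}[\rm(1)]
\item The function $\widehat\psi\colon g\mapsto\psi(g_{p'})$ lies in $\ZZ\Irr(G)$, and $\widehat\psi^{\,0}=\psi$.
\item If $G$ is normal in a finite group $X$ with $X/G$ cyclic, and $\psi$ is $X$-invariant, then $\psi$ extends to $X$.
\end{enumerate}
\end{lem}

\begin{proof}
These are \cite[Lemma~(2.15)]{Na98} and \cite[Thm.~(8.12)]{Na98}.
\end{proof}

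For $\Omega\subseteq\IBr(G)$, let $s_\Omega\colon\ZZ\IBr(G)\to\ZZ$ be the additive map which takes the value $1$ on $\Omega$ and $0$ on $\IBr(G)\setminus\Omega$.

\begin{prop}\label{prop:det}
Let $G\le C$ be normal subgroups of a finite group $A$ with $C/G$ abelian, and let $G\le H\le A$. Let $\Omega$ be an $H$-stable $C$-orbit in $\IBr(G)$ whose members extend to their stabilizers in $C$. If $s_\Omega(\Res^H_G\Theta)=1$ for some $\Theta\in\ZZ\IBr(H)$, then some member of $\Omega$ extends to $H$.
\end{prop}

\begin{proof}
For $\eta\in\Omega$, let $n_\eta$ be the coefficient of $\eta$ in $\Res^H_G\Theta$. These integers have sum $1$ and are constant on $H$-orbits.

\smallskip
{\it Step 1. The barycentre.}
As $C/G$ is abelian, all members of $\Omega$ have the same stabilizer $K$ in $C$. Thus $H$ normalizes $K$, and the abelian group $C/K$ acts regularly on $\Omega$. For $\psi,\eta\in\Omega$, write $\eta/\psi$ for the element of $C/K$ taking $\psi$ to $\eta$, and put
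\[b(\psi)=\prod_{\eta\in\Omega}(\eta/\psi)^{n_\eta}\in C/K.\]
The two properties of the $n_\eta$ give, respectively, $b({}^x\psi)=x^{-1}b(\psi)$ for $x\in C/K$ and $b({}^h\psi)={}^hb(\psi)$ for $h\in H$. So there is exactly one $\psi\in\Omega$ with $b(\psi)=1$, and it is $H$-invariant. We fix this $\psi$.

\smallskip
{\it Step 2. A group of pairs.}
Extend $\psi$ to $K$ and induce to $C$. This gives a representation $\rho\colon C\to\GL(V)$ over $k$ with
\[V=\bigoplus_{\eta\in\Omega}V_\eta,\]
where $V_\eta$ is a simple $kG$-module affording $\eta$. It is irreducible, because the $V_\eta$ are pairwise non-isomorphic and $C$ permutes them transitively.

Let $\Gamma$ be the set of all $(h,T)\in H\times\GL(V)$ such that, for some homomorphism $\lambda\colon C\to k^\times$ trivial on $G$,
\begin{equation}\label{eq:pair}
T\rho(c)=\lambda(c)\,\rho(hch^{-1})\,T\qquad\text{for all }c\in C.
\end{equation}
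Since $H$ normalizes $C$ and $G$, this is a subgroup of $H\times\GL(V)$. It contains $(g,\rho(g))$ for every $g\in G$. If $(h,T)\in\Gamma$, then \eqref{eq:pair} for $c\in G$ shows that $TV_\eta$ is a simple $kG$-submodule affording ${}^h\eta$. Hence $TV_\eta=V_{{}^h\eta}$, and in particular $TV_\psi=V_\psi$.

We claim that the projection $\Gamma\to H$ is surjective. Given $h\in H$, put $\rho'(c)=\rho(hch^{-1})$. As $h$ stabilizes $\Omega$, the space
\[\{\,T\in\End_k(V)\mid T\rho(g)=\rho'(g)T\text{ for all }g\in G\,\}\]
is non-zero. The abelian group $C/G$ acts linearly on it by $T\mapsto\rho'(c)T\rho(c)^{-1}$, and so has a common eigenvector $T$. This $T$ satisfies \eqref{eq:pair}, with $\lambda(c)^{-1}$ the eigenvalue of $c$. Its kernel is therefore a proper $kC$-submodule of $V$. Thus $T$ is invertible and $(h,T)\in\Gamma$.

\smallskip
{\it Step 3. The determinant.}
Write $\Theta=\sum_{\varphi\in\IBr(H)}m_\varphi\varphi$, and let $M_\varphi$ be a simple $kH$-module affording $\varphi$. By \eqref{eq:pair}, the group $\Gamma$ acts linearly on
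\[W_\varphi=\Hom_{kG}(M_\varphi,V)=\bigoplus_{\eta\in\Omega}\Hom_{kG}(M_\varphi,V_\eta)\]
via $(h,T)\cdot f=T\circ f\circ h^{-1}$. Define homomorphisms $\delta\colon\Gamma\to k^\times$ and $\sigma\colon\Gamma\to\GL(V_\psi)$ by
\[\delta(h,T)=\prod_{\varphi\in\IBr(H)}\det\bigl((h,T)\mid W_\varphi\bigr)^{m_\varphi},\qquad
\sigma(h,T)=\delta(h,T)^{-1}\,T|_{V_\psi},\]
where a determinant on the zero space is $1$.

Let $(1,T)\in\Gamma$, with $\lambda$ as in \eqref{eq:pair}. By Schur's lemma, $T$ acts on each $V_\eta$ as a scalar $z_\eta$. Applying \eqref{eq:pair} to a non-zero vector of $V_\psi$ gives $z_{{}^c\psi}=\lambda(c)z_\psi$ for $c\in C$. So $\lambda$ is trivial on $K$, and $z_\eta=\lambda(\eta/\psi)z_\psi$. Now $(1,T)$ acts as the scalar $z_\eta$ on $\Hom_{kG}(M_\varphi,V_\eta)$. The dimension of this space is the coefficient of $\eta$ in $\Res^H_G\varphi$, since $M_\varphi$ is semisimple over $kG$ by Clifford's theorem. Therefore
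\[\delta(1,T)=\prod_{\eta\in\Omega}z_\eta^{\,n_\eta}=\lambda(b(\psi))\,z_\psi^{\,\sum_\eta n_\eta}=z_\psi,\]
that is, $\sigma(1,T)=1$.

Hence $\sigma$ factors through the surjection $\Gamma\to H$ and defines a representation of $H$ on $V_\psi$. For $g\in G$, the pair $(g,\rho(g))$ acts trivially on every $W_\varphi$, so $\sigma(g,\rho(g))=\rho(g)|_{V_\psi}$. This representation of $H$ therefore affords an extension of $\psi$.
\end{proof}

\section{From ordinary characters to Brauer characters}\label{sec:stab}

Throughout this section, $A$ is a finite group with subgroups $G,C\unlhd A$ and $E\le A$ such that
\[A=CE,\qquad C\cap E=G,\qquad C/G\text{ is abelian}.\]
Call $\theta\in\Irr(G)\cup\IBr(G)$ \emph{good} if $A_\theta=C_\theta E_\theta$ and $\theta$ extends to $E_\theta$. Our goal is the next result, which is \cite[Thm.~4.1]{FW26}.

\begin{thm}\label{thm:transfer}
Assume that all proper subgroups of $C/G\Z(C)$ are cyclic. If each $C$-orbit in $\Irr(G)$ has a good member, then so does each $C$-orbit in $\IBr(G)$.
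\end{thm}

The two requirements on a good character can be merged into one.

\begin{lem}\label{lem:good}
Let $\theta\in\Irr(G)\cup\IBr(G)$ have $C$-orbit $\cO$. Then $\theta$ is good if and only if it extends to $E_\cO$.
\end{lem}

\begin{proof}
We have $E_\theta\le E_\cO$, as $C\unlhd A$. Suppose that $\theta$ is good, and let $e\in E_\cO$. Then $ce\in A_\theta$ for some $c\in C$, so $e\in CE_\theta\cap E=GE_\theta=E_\theta$. Thus $E_\cO=E_\theta$, and $\theta$ extends to this group.

Conversely, if $\theta$ extends to $E_\cO$, then $E_\cO=E_\theta$. If $ce$ fixes $\theta$, where $c\in C$ and $e\in E$, then $e\in E_\cO=E_\theta$, and hence $c\in C_\theta$.
\end{proof}

The next lemma condenses an argument from the proof of \cite[Thm.~4.1]{FW26}. For earlier results of this kind, due to Dade and Gagola, see \cite[Lemma~3.4]{FW26}.

\begin{lem}\label{lem:one}
Suppose that each $C$-orbit in $\Irr(G)$ has a good member. Let $\Omega$ be a $C$-orbit in $\IBr(G)$ and put $H=E_\Omega$. Then $s_\Omega(\Res^H_G\Theta)=1$ for some $\Theta\in\ZZ\IBr(H)$.
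\end{lem}

\begin{proof}
Note that $s_\Omega$ is invariant under $C$ and $H$. Fix $\psi\in\Omega$. For a $C$-orbit $\cO$ in $\Irr(G)$, let $d_\cO$ be the common value of $s_\Omega(\chi^0)$ for $\chi\in\cO$, and let $a_\cO=\sum_{\chi\in\cO}\langle\widehat\psi,\chi\rangle$, which is an integer by Lemma~\ref{lem:standard}(1). Replacing $\psi$ by a $C$-conjugate does not change $a_\cO$, and every $H$-conjugate of $\psi$ is a $C$-conjugate. So $a_\cO$, like $d_\cO$, is unchanged when $\cO$ is replaced by an $H$-conjugate. Let $\cR$ be a set of representatives of the orbits $\cO$ up to $H$-conjugacy. Then
\[1=s_\Omega(\widehat\psi^{\,0})=\sum_{\cO}a_\cO d_\cO=\sum_{\cO\in\cR}a_\cO\,|H:H_\cO|\,d_\cO.\]

For $\cO\in\cR$, some $\chi\in\cO$ extends to $H_\cO\le E_\cO$ by Lemma~\ref{lem:good}. Inducing an extension to $H$ gives a character $\xi_\cO$ whose restriction to $G$ is a sum of $|H:H_\cO|$ conjugates of $\chi$ under $H$. Hence $s_\Omega(\Res^H_G\xi_\cO^0)=|H:H_\cO|\,d_\cO$, and we can take $\Theta=\sum_{\cO\in\cR}a_\cO\,\xi_\cO^0$.
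\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $\Omega$ be a $C$-orbit in $\IBr(G)$, and take $H=E_\Omega$ and $\Theta$ as in Lemma~\ref{lem:one}. By Lemma~\ref{lem:good}, we need a member of $\Omega$ which extends to $H$. If $|\Omega|=1$, apply Proposition~\ref{prop:det} with $G$ in place of $C$.

Otherwise, let $\psi\in\Omega$ be afforded by a representation $\rho_0$. The group $G\cap\Z(C)$ acts through a homomorphism to $k^\times$, which we extend to a homomorphism $\nu\colon\Z(C)\to k^\times$. Then $gz\mapsto\nu(z)\rho_0(g)$ affords a $C_\psi$-invariant extension of $\psi$ to $G\Z(C)$. As $C_\psi\ne C$, the group $C_\psi/G\Z(C)$ is cyclic, so $\psi$ extends to $C_\psi$ by Lemma~\ref{lem:standard}(2). Thus Proposition~\ref{prop:det} applies as it stands.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $\bG$ be a simple algebraic group of simply connected type with a Frobenius endomorphism $F$, and let $G=\bG^F$. Choose a regular embedding $\bG\hookrightarrow\tbG$ as in \cite[\S2]{Sp25}, and put $\tG=\tbG^F$. The group $D$ generated by the field automorphisms and the ordinary graph automorphisms of $G$ acts on $\tG$. The quotient $\tG/G$ is abelian, and by Lang's theorem
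\begin{equation}\label{eq:diag}
\tG/G\Z(\tG)\cong\Z(\bG)/[\Z(\bG),F];
\end{equation}
see \cite[\S2]{Sp25}. As in \cite{FW26}, the only deep input is the $A(\infty)$ condition for ordinary characters.

\begin{thm}[Cabanes--Sp\"ath, Sp\"ath; see {\cite[Thm.~A and \S2]{Sp25}}]\label{thm:ord}
Let $G=\bG^F$ be the universal covering group of a finite simple group. Then each $\tG$-orbit in $\Irr(G)$ has a member $\chi$ which satisfies $(\tG\rtimes D)_\chi=\tG_\chi D_\chi$ and extends to $G\rtimes D_\chi$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Suppose first that $S$ is a Suzuki or Ree group, or has an exceptional graph automorphism. Then $\Outdiag(G)=1$ and $\Out(G)$ is cyclic by \cite[Thm.~2.5.12]{GLS98}, so Lemma~\ref{lem:standard}(2) gives the result.

In all other cases $G=\bG^F$ as above, $\tG$ induces $\Outdiag(G)$, and $\tG\rtimes D$ induces $\Out(G)$. Take
\[A=\tG\rtimes D,\qquad C=\tG,\qquad E=G\rtimes D\]
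in Section~\ref{sec:stab}. Since $\Z(\bG)$ is cyclic or of order $4$, all proper subgroups of $C/G\Z(C)$ are cyclic by \eqref{eq:diag}. Theorem~\ref{thm:ord} says that each $C$-orbit in $\Irr(G)$ has a good member. By Theorem~\ref{thm:transfer}, each $\tG$-orbit in $\IBr(G)$ therefore has a member $\psi$ such that
\[(\tG\rtimes D)_\psi=\tG_\psi D_\psi\qquad\text{and}\qquad\psi\text{ extends to }G\rtimes D_\psi.\]
Taking images in $\Out(G)$, we obtain Condition~\ref{cond:Br}.
\end{proof}

\begin{rem}
The prime $p$ is arbitrary above: it may be bad for $\bG$, divide $|\tG/G|$, or be the defining characteristic. The assumption on the Schur multiplier serves only to write $G=\bG^F$ and to quote Theorem~\ref{thm:ord}. The passage from $\Irr(\bG^F)$ to $\IBr(\bG^F)$ is valid for every pair $(\bG,F)$.
\end{rem}

\end{document}
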